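\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\title{A short proof of Ramsey goodness for cycles versus general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle $C_n$ is called $H$-good if the Ramsey number $R(C_n,H)$ equals Burr's lower bound $(\chi(H)-1)(n-1)+\sigma(H)$, where $\sigma(H)$ is the least size of a class in a proper $\chi(H)$-colouring of $H$. Haslegrave, Hyde, Kim and Liu proved that this holds for $n\geq C\abs{H}\log^4\chi(H)$, and Kuang and Wang removed the logarithmic factor. Both proofs rest on sublinear expanders, length-adjusting gadgets and a stability argument.

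We give a short, self-contained proof that uses none of these, and which shows that $n\geq 48\abs{H}$ suffices. In particular, the Allen--Brightwell--Skokan conjecture holds for every graph of chromatic number at least $48$.
\end{abstract}

\section{Introduction}

Given graphs $F$ and $H$, the Ramsey number $R(F,H)$ is the least $N$ for which every graph $G$ of order $N$ satisfies $F\subseteq G$ or $H\subseteq\overline G$. Exact values are rare, and many of those that are known come from a single construction. Write $\chi(H)$ for the chromatic number of $H$, and $\sigma(H)$ for the least size of a class in any proper $\chi(H)$-colouring of $H$. Burr~\cite{B81} observed that every connected graph $F$ with $\abs F\geq\sigma(H)$ satisfies
\begin{equation}\label{eq:burr}
R(F,H)\geq(\chi(H)-1)(\abs F-1)+\sigma(H).
\end{equation}
Indeed, take the disjoint union of $\chi(H)-1$ cliques of order $\abs F-1$ and one of order $\sigma(H)-1$. Its components are too small to contain $F$, and a copy of $H$ in its complement would contradict the definition of $\chi(H)$ or of $\sigma(H)$. Following Burr and Erd\H{o}s~\cite{BE83}, we call $F$ \emph{$H$-good} when equality holds in~\eqref{eq:burr}. The classical example is Chv\'atal's theorem~\cite{C77} that all trees are $K_k$-good.

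\smallskip

Our subject is the case in which $F$ is the cycle $C_n$. For $H=K_k$, goodness was established by Bondy and Erd\H{o}s~\cite{BE73} for $n\geq k^2-2$, by Nikiforov~\cite{N05} for $n\geq 4k+2$, and by Keevash, Long and Skokan~\cite{KLS21} for $n\geq C\log k/\log\log k$. A recent preprint~\cite{OAI26} gives a computer-assisted proof for all $n\geq k\geq3$ other than $n=k=3$, the range conjectured by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS78}.

For an arbitrary graph $H$, Burr~\cite{B81} showed that all sufficiently long cycles are $H$-good. Allen, Brightwell and Skokan~\cite{ABS} proposed a quantitative form of this statement.

\begin{conj}\label{conj:abs}
If $n\geq\chi(H)\abs H$, then $C_n$ is $H$-good.
\end{conj}

Pokrovskiy and Sudakov~\cite{PS20} proved that $n\geq10^{60}\abs H$ is enough when $\sigma(H)\geq\chi(H)^{22}$. Haslegrave, Hyde, Kim and Liu~\cite[Theorem 1.2]{HHKL} then showed that there is an absolute constant $C$ such that $n\geq C\abs H\log^4\chi(H)$ is enough for every $H$. They build gadgets called adjusters inside sublinear expanders, merge them, and conclude by a stability argument, taking several cases from~\cite{PS20}. Kuang and Wang~\cite{KW26} refined this framework, using the results of both papers, and obtained the linear bound $n\geq C\abs H$.

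We give an elementary proof of these theorems for general $H$, with a small explicit constant.

\begin{theorem}\label{thm:main}
For every graph $H$ and every $n\geq48\abs H$, we have
\[R(C_n,H)=(\chi(H)-1)(n-1)+\sigma(H).\]
\end{theorem}

This contains the theorem of~\cite{HHKL}, with $C=48/\log^42$. (If $\chi(H)=1$, then trivially $R(C_n,H)=\abs H=\sigma(H)$ for all $n\geq3$.) It also gives Conjecture~\ref{conj:abs} whenever $\chi(H)\geq48$. We have not optimised the constant, but an example from~\cite{KW26} shows that it cannot be smaller than $2$.

\smallskip

\noindent\emph{Lower bound construction.} Let $t\geq2$, $H=K_{1,t}$ and $n=2t-1=2\abs H-3$. The graph $K_{t,t}$ has no odd cycle, and its complement has maximum degree $t-1$. Hence $R(C_n,H)>2t$, whereas the right-hand side of~\eqref{eq:burr} equals $2t-1$.

\smallskip

The argument closest to ours is the short proof by Pokrovskiy and Sudakov~\cite{PS17} of the corresponding result for cycles of length \emph{at least} $n$. We follow it in the induction on $\chi(H)$ and in Lemma~\ref{lem:long}. Our division into two cases has counterparts in~\cite{PS20,HHKL,KW26}, and the use of distance layers to control the length of a cycle is an old idea; see~\cite{BS74,EFRS78,V00}. To our knowledge, two ingredients are new to this problem: (i) a rotation argument which removes exactly one vertex from a cycle, and (ii) the use of small connected dominating sets both to decompose the graph and to make all the connections we need. No outside result is assumed, as we include proofs of the three standard lemmas that we use.

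\smallskip

\noindent\textbf{Organisation.} Section~\ref{sec:outline} sketches the argument, and Section~\ref{sec:prelim} contains the standard lemmas. Sections~\ref{sec:rotation} and~\ref{sec:layers} give two ways of finding a cycle of length exactly $n$. In Section~\ref{sec:exact} we prove Theorem~\ref{thm:main} by showing that one of them always applies.

\section{Outline}\label{sec:outline}

Let $h=\abs H$ and $k=\chi(H)$, and consider a graph $G$ of order $(k-1)(n-1)+\sigma(H)$ with $C_n\nsubseteq G$ and $H\nsubseteq\overline G$. By induction on $k$, any $h$ vertices together with their neighbours make up at least $n$ vertices. Since $G$ has no independent set of size $h$, we can choose a connected dominating set in each component of $G$ so that their union $T$ has at most $2h$ vertices. We examine the components of $G-T$ of order at least $h$.

Suppose first that in one such component $U$ there is an edge between any two disjoint sets of size $h$. P\'osa rotations give a cycle of length at least $n$ in $U\cup T$, and we shorten it one vertex at a time. To do this we delete a vertex and rotate the two loose ends independently, each within its own half of the remaining path. For a suitable choice of the deleted vertex, both ends can be moved to many places, and two of these places are adjacent.

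Otherwise, by averaging, some component $U$ has order at least $2n-4h$ and contains long paths in all of its large subsets. We set aside a connected dominating set of $U$, and find a path $P$ with $n-5h$ vertices avoiding it. The rest of $U$ is still connected, so it splits into layers according to the distance from one end of $P$. One layer contains a path $Q$ with $5h$ vertices. We follow $P$, take a shortest path to a vertex of $Q$, walk to the end of $Q$, and return through $T$. Moving the point at which we enter $Q$ by one step changes the length by exactly one, so we can make the length equal to $n$.

\section{Preliminaries}\label{sec:prelim}

We write $\abs G$ for the order of a graph $G$ and $\alpha(G)$ for its independence number, and call $G$ \emph{$H$-free} if $H\nsubseteq G$. For $A\subseteq V(G)$, the \emph{closed neighbourhood} $N_G[A]$ consists of $A$ and all vertices with a neighbour in $A$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.

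A set $D\subseteq V(G)$ is a \emph{connected dominating set} if $G[D]$ is connected and $N_G[D]=V(G)$. In this case any two vertices of $G$ are joined by a path whose internal vertices all lie in $D$. The following observation is due to Duchet and Meyniel~\cite{DM82}.

\begin{lemma}\label{lem:dom}
Every connected graph $G$ has a connected dominating set with fewer than $2\alpha(G)$ vertices.
\end{lemma}
\begin{proof}
Start with $D=I=\{v\}$ for any vertex $v$. While $N_G[D]\neq V(G)$, choose a vertex $u$ at distance exactly two from $D$, and a neighbour $w$ of $u$ in $N_G[D]$. Add $u$ to $I$, and add both $u$ and $w$ to $D$. Throughout, $G[D]$ is connected, $I\subseteq D$ is independent, and $\abs D=2\abs I-1$.
\end{proof}

\begin{defn}
For a graph $G$, a set $W\subseteq V(G)$ and an integer $h\geq1$, let $\rho_h(W)$ be the largest number of pairwise anticomplete subsets of $W$ of size $h$.
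\end{defn}

The next lemma is a weak form of a bound of Pokrovskiy~\cite{P17}. We prove it by the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS12}.

\begin{lemma}\label{lem:path}
Let $h,\ell\geq1$ and $r\geq0$ be integers. If $W\subseteq V(G)$ satisfies $\rho_h(W)\leq r$ and $\abs W\geq r(\ell+h)+h$, then $G[W]$ contains a path with $\ell$ vertices.
\end{lemma}
\begin{proof}
We use induction on $r$. The case $r=0$ is vacuous, since $\abs W\geq h$ implies $\rho_h(W)\geq1$.

For $r\geq1$, we maintain a set $B\subseteq W$ and a path $P$ in $G[W\setminus B]$, both initially empty, such that $B$ is anticomplete to $W'=W\setminus(B\cup V(P))$. In each round, extend $P$ from its last vertex within $W\setminus B$ for as long as possible (starting anywhere if $P$ is empty), and then move the last vertex of $P$ to $B$. After $h$ rounds we have $\abs B=h$, and so $\rho_h(W')\leq r-1$. Now either $\abs P\geq\ell$, or $\abs{W'}\geq(r-1)(\ell+h)+h$ and the induction hypothesis applies to $W'$.
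\end{proof}

\subsection{Rotations}

Let $P=v_1\ldots v_t$ be a path in $G$. If $v_iv_t\in E(G)$, then $v_1\ldots v_iv_tv_{t-1}\ldots v_{i+1}$ is also a path, called the \emph{rotation} of $P$ with \emph{pivot} $v_i$. We allow $i=t-1$, which changes nothing. A path is \emph{derived} from $P$ if it is obtained by a sequence of zero or more rotations. Every such path starts at $v_1$ and has vertex set $V(P)$. Let $S_G(P)$ be the set of last vertices of the paths derived from $P$; in particular, $v_t\in S_G(P)$.

The following is P\'osa's lemma~\cite{Posa}. The assertion about cycles is due to Brandt, Broersma, Diestel and Kriesell~\cite{BBDK}.

\begin{lemma}\label{lem:posa}
Let $P=v_1\ldots v_t$ be a path in $G$, and let $S=S_G(P)$.
\begin{enumerate}[(i)]
\item We have $N_G[S]\cap V(P)\subseteq N_P[S]$.
\item If $P$ is a longest path in $G$, then $\abs{N_G[S]}\leq3\abs S$. If moreover $\abs{N_G[S]}\geq3$, then some cycle of $G$ contains all of $N_G[S]$.
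\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $y\in V(P)\setminus N_P[S]$. Every edge removed by a rotation has an end in $S$, so no edge of $P$ at $y$ is ever removed. Thus $y$ has the same neighbours along every derived path as along $P$. If $y$ were adjacent to some $x\in S$, then rotating a derived path ending at $x$ with pivot $y$ would place one of these neighbours in $S$, contrary to the choice of $y$.

(ii) No derived path can be extended, so $N_G[S]\subseteq V(P)$, and (i) gives $\abs{N_G[S]}\leq3\abs S$. Let $v_i$ be the first vertex of $P$ in $N_G[S]$. All pivots lie in $N_G[S]$, so every derived path begins with $v_1\ldots v_i$. If $\abs{N_G[S]}\geq3$, then $i\leq t-2$. Hence $v_i\notin S$, and so $v_i$ has a neighbour $x\in S$. The edge $v_ix$ and a derived path ending at $x$ yield a cycle with vertex set $\{v_i,\ldots,v_t\}\supseteq N_G[S]$.
\end{proof}

\section{Adjusting by rotations}\label{sec:rotation}

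The aim of this section is the following lemma. It takes the place of~\cite[Lemma 3.7]{PS20}, a statement about paths with prescribed ends which is proved using gadgets and is quoted in both~\cite{HHKL} and~\cite{KW26}.

\begin{lemma}\label{lem:joined}
Let $m\geq1$ and $n\geq16m$. Let $F$ be a graph of order at least $m$ such that $\overline F$ is $K_{m,m}$-free and $\abs{N_F[B]}\geq n$ for every set $B$ of at least $m$ vertices. Then $F$ contains $C_n$.
\end{lemma}

We first find a cycle which may be too long, arguing as in~\cite{PS17}.

\begin{lemma}\label{lem:long}
Let $m\geq1$ and $n\geq12m$. Let $F$ be a graph of order at least $m$ such that $\abs{N_F[B]}\geq n$ for every set $B$ of at least $m$ vertices. Then $F$ contains a cycle of length at least $n$.
\end{lemma}
\begin{proof}
Let $X$ be a largest set, possibly empty, with $\abs X<m$ and $\abs{N_F[X]}\leq3\abs X$. Let $P$ be a longest path in $F'=F-X$, and put $S=S_{F'}(P)$. By Lemma~\ref{lem:posa}(ii),
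\[\abs{N_F[X\cup S]}\leq\abs{N_F[X]}+\abs{N_{F'}[S]}\leq3\abs{X\cup S}.\]
As $S$ is non-empty, the choice of $X$ forces $\abs{X\cup S}\geq m$. The left-hand side above is therefore at least $n$, and so $\abs{X\cup S}\geq4m$. It follows that $B=(X\cup S)\setminus N_F[X]$ has at least $m$ vertices. Since $B\subseteq S$ and $B$ has no neighbour in $X$, we obtain $\abs{N_{F'}[S]}\geq\abs{N_F[B]}\geq n$. Lemma~\ref{lem:posa}(ii) now provides the cycle.
\end{proof}

Next we shorten the cycle. The point is that the conclusion of Lemma~\ref{lem:posa}(i) survives taking unions over different initial segments of the same path.

\begin{lemma}\label{lem:shorten}
Let $m\geq1$. If $\overline F$ is $K_{m,m}$-free and $F$ contains a cycle of length $\ell\geq16m$, then $F$ contains a cycle of length $\ell-1$.
\end{lemma}
\begin{proof}
Let the cycle consist of the path $P=v_1\ldots v_\ell$ and the edge $v_\ell v_1$. For each of the $2m$ indices $i$ with $7m<i\leq9m$, consider the two paths of $P-v_i$, and set
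\[A_i=S_F(v_1v_2\ldots v_{i-1})\qquad\text{and}\qquad B_i=S_F(v_\ell v_{\ell-1}\ldots v_{i+1}).\]
Both paths have at least $7m$ vertices.

\begin{claim}
Fewer than $m$ indices $i$ satisfy $\abs{A_i}<m$, and fewer than $m$ satisfy $\abs{B_i}<m$.
\end{claim}
\begin{poc}
Suppose that $\abs{A_i}<m$ for at least $m$ indices. As $v_{i-1}\in A_i$, these sets together cover at least $m$ vertices. Adding them one at a time, we find a union $A$ of some of them with $m\leq\abs A<2m$. The set $Z=\{v_1,\ldots,v_{7m}\}$ lies on each of the paths $v_1\ldots v_{i-1}$, so Lemma~\ref{lem:posa}(i) gives $N_F[A_i]\cap Z\subseteq N_P[A_i]$ for every $i$. Hence
\[\abs{N_F[A]\cap Z}\leq\abs{N_P[A]}\leq3\abs A<6m.\]
Thus $A$ and $Z\setminus N_F[A]$ are anticomplete sets of size at least $m$, a contradiction. The same argument, with $Z$ the last $7m$ vertices of $P$, applies to the sets $B_i$.
\end{poc}

By the claim, some $i$ has $\abs{A_i},\abs{B_i}\geq m$. These two sets are disjoint, so there is an edge $ab$ with $a\in A_i$ and $b\in B_i$. By definition there is a $v_1$-$a$ path with vertex set $\{v_1,\ldots,v_{i-1}\}$, and a $v_\ell$-$b$ path with vertex set $\{v_{i+1},\ldots,v_\ell\}$. Together with the edges $ab$ and $v_\ell v_1$, they form a cycle of length $\ell-1$.
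\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:joined}]
Take a cycle of length at least $n$ from Lemma~\ref{lem:long}, and apply Lemma~\ref{lem:shorten} until its length is $n$.
\end{proof}

\section{Adjusting within a layer}\label{sec:layers}

Our second method applies to a connected set with many more than $n$ vertices.

\begin{lemma}\label{lem:layers}
Let $h\geq1$, $r\geq2$ and $n\geq25h$ be integers, and let $G$ be a graph with $\alpha(G)\leq h$. Suppose that $U\subseteq V(G)$ has the following properties:
\begin{itemize}
\item $G[U]$ is connected, $\rho_h(U)\leq r$ and $\abs U\geq r(n-2h)$;
\item any two vertices of $U$ are joined in $G$ by a path with at most $2h$ internal vertices, none of which lies in $U$.
\end{itemize}
Then $G$ contains $C_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dom}, $G[U]$ has a connected dominating set $D$ with $\abs D<2h$. Since $r\geq2$, we have
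\[\abs{U\setminus D}\geq r(n-2h)-2h\geq r(n-4h)+h.\]
So Lemma~\ref{lem:path} gives a path $P$ in $G[U\setminus D]$ with exactly $n-5h$ vertices. Call its ends $x$ and $y$.

Put $U'=(U\setminus V(P))\cup\{y\}$, and let $L_d$ be the set of vertices at distance $d$ from $y$ in $G[U']$. As $D\subseteq U'$, the layers $L_0,\ldots,L_{2h}$ cover $U'$. Let $W$ be the union of the even layers or the union of the odd layers, whichever is larger. Using $n\geq25h$ and $r\geq2$, we get
\[2\abs W\geq r(n-2h)-(n-5h)\geq(23r-20)h\geq2(6rh+h).\]
By Lemma~\ref{lem:path} again, $G[W]$ contains a path $Q=z_1\ldots z_{5h}$. Distinct layers of the same parity are anticomplete, so $Q$ lies in a single layer $L_d$, where $1\leq d\leq2h$.

Fix a $z_1$-$x$ path $R$ with $t\leq2h$ internal vertices, none of them in $U$. Set
\[j=5h-(d-1)-t,\]
so that $1\leq j\leq5h$, and let $R'$ be a shortest $y$-$z_j$ path in $G[U']$. The $d-1$ internal vertices of $R'$ lie in $L_1\cup\cdots\cup L_{d-1}$, and hence avoid $P$, $Q$ and $R$. Therefore the paths $P$, $R'$, $z_jz_{j-1}\ldots z_1$ and $R$, traversed in this order, form a cycle. Its length is $(n-5h)+(d-1)+j+t=n$.
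\end{proof}

\section{Decomposition and exactness}\label{sec:exact}

It remains to prove the upper bound for complete multipartite graphs.

\begin{theorem}\label{thm:main2}
Let $H$ be a complete $k$-partite graph with parts of sizes $1\leq m_1\leq\cdots\leq m_k$, and let $n\geq48\abs H$. Then $R(C_n,H)\leq(k-1)(n-1)+m_1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is~\eqref{eq:burr}. For the upper bound, note that $H$ is a spanning subgraph of a complete $\chi(H)$-partite graph whose smallest part has size $\sigma(H)$, and apply Theorem~\ref{thm:main2} to that graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$ and $h=\abs H$. Suppose that $G$ is a $C_n$-free graph of order $(k-1)(n-1)+m_1$ whose complement is $H$-free. An independent set of size $h$, or $k$ pairwise anticomplete sets of size $h$, would give a copy of $H$ in $\overline G$. Hence
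\begin{equation}\label{eq:basic}
\alpha(G)<h\qquad\text{and}\qquad\rho_h(V(G))\leq k-1.
\end{equation}
We also have
\begin{equation}\label{eq:expand}
\abs{N_G[B]}\geq n\quad\text{for every }B\subseteq V(G)\text{ with }\abs B\geq h.
\end{equation}
Indeed, otherwise $G-N_G[B]$ has at least $(k-2)(n-1)+m_1$ vertices. By induction its complement contains $K_{m_1,\ldots,m_{k-1}}$, and adding $m_k$ vertices of $B$ gives a copy of $H$ in $\overline G$.

Apply Lemma~\ref{lem:dom} to each component of $G$, and let $T$ be the union of the resulting connected dominating sets. The independence number is additive over components, so $\abs T<2h$.

The components of $G-T$ of order less than $h$ cover fewer than $h$ vertices in total. If not, some union $B$ of them would satisfy $h\leq\abs B<2h$, and then $\abs{N_G[B]}\leq\abs B+\abs T<4h$ would contradict~\eqref{eq:expand}. Let $U_1,\ldots,U_s$ be the vertex sets of the other components of $G-T$, and put $r_i=\rho_h(U_i)\geq1$. These sets are pairwise anticomplete, so by~\eqref{eq:basic} and the above,
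\begin{equation}\label{eq:sums}
\sum_{i=1}^sr_i\leq k-1\qquad\text{and}\qquad\sum_{i=1}^s\abs{U_i}\geq(k-1)(n-1)-3h>0.
\end{equation}
In particular, $s\geq1$.

Suppose first that $r_i=1$ for some $i$. Let $F=G[U_i\cup T]$ and $m=3h$. Since $N_G[U_i]\subseteq V(F)$, we have $\abs F\geq n$ by~\eqref{eq:expand}. Every set $B$ of at least $m$ vertices of $F$ contains at least $h$ vertices of $U_i$. This has two consequences: $\abs{N_F[B]}\geq\abs{N_G[B\cap U_i]}\geq n$ by~\eqref{eq:expand}, and $\overline F$ is $K_{m,m}$-free because $r_i=1$. As $n\geq48h=16m$, Lemma~\ref{lem:joined} gives a copy of $C_n$, a contradiction.

Hence $r_i\geq2$ for every $i$, and so $h\geq k\geq3$. Then $(k-1)(2h-1)\geq3h$, and~\eqref{eq:sums} gives
\[\sum_{i=1}^s\abs{U_i}\geq(k-1)(n-2h)\geq\sum_{i=1}^sr_i(n-2h).\]
Choose $i$ with $\abs{U_i}\geq r_i(n-2h)$. The set $T$ contains a connected dominating set of the component of $G$ in which $U_i$ lies. Thus any two vertices of $U_i$ are joined by a path whose internal vertices belong to $T$, a set of fewer than $2h$ vertices disjoint from $U_i$. Lemma~\ref{lem:layers}, with $U=U_i$ and $r=r_i$, gives a copy of $C_n$. This contradiction completes the proof.
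\end{proof}

\end{document}
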